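\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Example}[thm]{Example}

\newcommand{\h}{\frac{1}{2}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\DeclareMathOperator{\End}{End}

\title{Fused K-Operators and Symmetric Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

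\begin{abstract}
Lemarthe, Baseilhac and Gainutdinov attached a fused K-operator of each spin $j$ to
$\cA_q$, the alternating central extension of the $q$-Onsager algebra, and proved that
these operators obey the reflection equation with a spectral parameter. We give a short
proof of their theorem. It rests on one relation, which exchanges two neighbouring
tensor factors in a product of spin-$\h$ operators. At a special value of the spectral
parameter this relation shows that the product preserves symmetric tensors, and its
iteration gives the reflection equation. The proof uses no quantum group, no symmetrizer
and no prior identity for R-matrices of higher spin. As a by-product, two recursions for
the fused K-operators, known to agree for $j\leq 2$, are shown to agree for all $j$.
\end{abstract}

\section{Introduction}

\subsection{Background}
An integrable model with a boundary is built from a solution of the Yang--Baxter
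equation, which describes the bulk, and a solution of the reflection
equation~\cite{Ch,Sk}, which describes the boundary. The latter is called a K-operator
when its entries lie in a possibly noncommutative algebra. For the six-vertex R-matrix, a
basic example is the $2\times2$ K-operator of Baseilhac and Shigechi~\cite{BS}. Its
reflection equation is a presentation of $\cA_q$, the alternating central extension of
the $q$-Onsager algebra~\cite{Te}.

From this K-operator, Lemarthe, Baseilhac and Gainutdinov constructed by recursion a
\emph{fused K-operator} $\cK^{(j)}(u)$ of size $2j+1$ for every $j\in\h\N_+$. Their main
theorem~\cite[Theorem~5.7]{LBG} states that, for all $j_1,j_2\in\h\N_+$,
\begin{multline}\label{REj}
R^{(j_1,j_2)}(u/v)\,\cK_1^{(j_1)}(u)\,R^{(j_1,j_2)}(uv)\,\cK_2^{(j_2)}(v)\\
=\cK_2^{(j_2)}(v)\,R^{(j_1,j_2)}(uv)\,\cK_1^{(j_1)}(u)\,R^{(j_1,j_2)}(u/v),
\end{multline}
where $R^{(j_1,j_2)}(u)$ are the fused R-matrices. The commuting transfer matrices of
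higher spin studied in~\cite{BGL} rely on this equation.

\subsection{Fusion of reflection equations}\label{sec:earlier}
Fusion was developed for R-matrices in~\cite{KRS} and for K-matrices in~\cite{MN}. The
proofs of equations such as~\eqref{REj} that we know follow one of two lines.
\begin{enumerate}
\item[(1)] \emph{Induction on the spin.} The equation is assumed for lower spins and one
spin-$\h$ factor is added. This is done for K-matrices in~\cite[Proposition~4.3]{RSV},
for K-operators in~\cite[Appendix~C]{LBG}, and for Freidel--Maillet type equations
in~\cite{Ru}.
\item[(2)] \emph{Projection.} A reflection equation is proved for triangular products of
fundamental R- and K-matrices, and symmetrizers are then inserted. See
Isaev~\cite[Section~3]{Is} and Babichenko--Regelskis~\cite[Sections~2--4]{BR} for Hecke
algebras, and~\cite{BPO,Zh} for lattice models.
\end{enumerate}

Line (1) manipulates R-matrices of higher spin, so their theory must be developed first.
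The proof in~\cite{LBG} needs the Yang--Baxter equation for arbitrary spins, unitarity,
three additional recursions for $R^{(j_1,j_2)}$, and a factorization of $R^{(\h,j)}$ at a
singular point. Most of these are derived there from the universal R-matrix of the
quantum loop algebra. Line (2) is closer to ours. It needs a formula expressing the
symmetrizer as a product of R-matrices, identities that move this product through the
other factors, and a separate proof of the unprojected equation.

\subsection{Goal and main results}
We prove~\eqref{REj} for the operators of~\cite{LBG} and for all spins, starting from the
spin-$\h$ equations alone. The recursions of~\cite{LBG} contain maps $\cE$ whose entries
involve square roots of $q$-numbers. After rescaling the basis, these maps are just the
inclusions of \emph{ordinary} symmetric tensors (Lemma~\ref{lem:E}). The rest follows
from one exchange relation (Lemma~\ref{lem:ex}),
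\[
R_{rs}(x_r/x_s)\,T_{\cdots rs\cdots}=T_{\cdots sr\cdots}\,R_{rs}(x_r/x_s),
\]
for a triangular product $T$ with arbitrary spectral parameters $x_r$. We use it twice.
For $x_r/x_s=q^{-1}$, the kernel of $R_{rs}$ consists of the tensors symmetric in $r$ and
$s$, so $T$ preserves them. Applied repeatedly, so that one block of indices passes
another, the same relation becomes~\eqref{REj}. Thus the prerequisites of (1) are not
needed, the symmetrizers of (2) and their product formula never appear, and the two
remaining steps of (2) come from the same lemma.

The ingredients have precedents, and what we claim is this shorter way of combining them.
Products of R- and K-matrices governed by the Weyl group of type~$B$ go back to
Cherednik~\cite{Ch}. Triangular products also underlie the Sklyanin
determinant~\cite{MNO}, and a formula of this shape for $\cK^{(j)}$ is given
in~\cite[Section~5.4.3]{LBG}, although it plays no part in the proof there. Exchanging
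two neighbouring lines is the usual way to show that a triangular partition function is
symmetric, see~\cite{Ku} and~\cite[Proposition~4.1]{GGMW}. The idea of obtaining an
invariant subspace from a singular point of the R-matrix is due to~\cite{KRS}.

Section~\ref{sec:def} contains the definitions and the statement,
Theorem~\ref{thm:main}. The proof is in Section~\ref{sec:proof}, together with
Corollary~\ref{cor:hat}, which settles a question left open in~\cite[Remark~5.11]{LBG}.
Section~\ref{sec:summary} lists what the argument uses.

\medskip
\noindent\textbf{Notations.}
We write $\N_+=\{1,2,\dots\}$. The number $q\in\C^*$ is not a root of unity, and a square
root $q^{\h}$ is fixed. We put $c(u)=u-u^{-1}$, $[n]_q=c(q^n)/c(q)$ and
$[n]_q!=[1]_q\cdots[n]_q$. The space $V=\C^2$ has the basis $\up,\dn$, the flip of
$V\otimes V$ is $P$, and $S^n\subset V^{\otimes n}$ is the space of tensors fixed by all
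permutations of the factors.

Let $\cA$ be any unital associative $\C$-algebra. All matrices have entries in the ring
$\cA[[u^{-1},v^{-1}]][u,v]$, where $u$ and $v$ are central. Replacing each of $u,v$ by a
non-zero multiple of $u$ or of $v$ defines an endomorphism of this ring. Matrices act on
column vectors over this ring, and complex subspaces are extended to it without change of
notation.

\section{Fused R-matrices and fused K-operators}\label{sec:def}
In this section we recall the objects of~\cite{LBG}, describe the maps $\cE$ in terms of
symmetric tensors, and state the theorem.

\subsection{The fundamental R-matrix and K-operator}
In the basis $\up\up,\up\dn,\dn\up,\dn\dn$ of $V\otimes V$, the six-vertex R-matrix is
\[
R(u)=\begin{pmatrix}
c(uq)&0&0&0\\ 0&c(u)&c(q)&0\\ 0&c(q)&c(u)&0\\ 0&0&0&c(uq)
\end{pmatrix}.
\]
We need three of its properties:
\begin{gather}
R_{12}(x/y)R_{13}(xz)R_{23}(yz)=R_{23}(yz)R_{13}(xz)R_{12}(x/y),\tag{R1}\label{R1}\\
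PR(u)P=R(u),\tag{R2}\label{R2}\\
R(q^{-1})=c(q)(P-1).\tag{R3}\label{R3}
\end{gather}
The first is the classical Yang--Baxter equation of the six-vertex
model~\cite[Chapter~9]{Ba}. The other two are read off from the matrix. From now on,
$\cK(u)\in\cA((u^{-1}))\otimes\End(V)$ is any solution of
\begin{equation}\tag{RE}\label{RE}
R(u/v)\,\cK_1(u)\,R(uv)\,\cK_2(v)=\cK_2(v)\,R(uv)\,\cK_1(u)\,R(u/v).
\end{equation}

\begin{Example}\label{ex:Aq}
Fix $k_\pm\in\C^*$ and put $U=(qu^2+q^{-1}u^{-2})/[2]_q$. Take four series
$\cW_\pm(u)$, $\cG_\pm(u)$ of the form $\sum_{k\geq0}g_kU^{-k-1}$, expanded in $u^{-1}$.
The algebra $\cA_q$ is generated by their coefficients $g_k$, subject to~\eqref{RE} for
\[
\cK(u)=\begin{pmatrix}
uq\,\cW_+(u)-u^{-1}q^{-1}\cW_-(u)&\dfrac{\cG_+(u)}{k_-[2]_q}+\dfrac{k_+[2]_q}{c(q)}\\[3mm]
\dfrac{\cG_-(u)}{k_+[2]_q}+\dfrac{k_-[2]_q}{c(q)}&uq\,\cW_-(u)-u^{-1}q^{-1}\cW_+(u)
\end{pmatrix},
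\]
see~\cite{BS}. This is the case treated in~\cite{LBG}. We will not use the form of the
entries.
\end{Example}

\subsection{The maps $\cE$ and $\cF$}
For $j\in\h\N_+$, let $V^{(j)}=\C^{2j+1}$ have the basis $e^j_0,\dots,e^j_{2j}$, with
$e^{1/2}_0=\up$ and $e^{1/2}_1=\dn$. In~\cite{LBG} the vector $e^j_k$ is denoted by
$|j,j-k\rangle$. Set
\[
B_{j,m}=\sqrt{[j+m]_q[j-m+1]_q},\qquad
\beta^j_k=\prod_{p=0}^{k-1}B_{j,j-p}\neq0\qquad(0\leq k\leq 2j),
\]
with the square roots fixed once and for all and $B_{\h,\h}=1$. The map
$\cE^{(j+\h)}\colon V^{(j+\h)}\to V\otimes V^{(j)}$, whose entries are listed
in~\cite[Lemma~3.1]{LBG}, is defined by
\begin{equation}\label{E}
\cE^{(j+\h)}e^{j+\h}_k=\frac{\beta^j_k}{\beta^{j+\h}_k}\;\up\otimes e^j_k
+[k]_q\frac{\beta^j_{k-1}}{\beta^{j+\h}_k}\;\dn\otimes e^j_{k-1},\qquad 0\leq k\leq 2j+1.
\end{equation}
Here and below, terms with an index out of range are omitted. Let $\cF^{(j+\h)}$ be any
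complex matrix with $\cF^{(j+\h)}\cE^{(j+\h)}=1$, for instance the one chosen
in~\cite{LBG}.

\begin{lem}\label{lem:E}
Identify $V^{(j)}$ with $S^{2j}$ by sending $f^j_k=\beta^j_ke^j_k/[k]_q!$ to the sum of
all monomials in $V^{\otimes 2j}$ with exactly $k$ factors $\dn$. Then $\cE^{(j+\h)}$ is
the inclusion $S^{2j+1}\subset V\otimes S^{2j}$.
\end{lem}

\begin{proof}
Equation~\eqref{E} reads
$\cE^{(j+\h)}f^{j+\h}_k=\up\otimes f^j_k+\dn\otimes f^j_{k-1}$. Sorting the monomials by
their first factor gives the same formula.
\end{proof}

We keep this identification throughout. For $j=\h$ it is the identity of $V$. If a matrix
$Y$ preserves the image of $\cE$, possibly tensored with another space, then
$Y\cE=\cE Y'$ with $Y'$ the restriction of $Y$. Hence
\begin{equation}\label{res}
\cF\,Y\,\cE\ \text{ is the restriction of $Y$ to the image of $\cE$.}
\end{equation}

\subsection{Fused K-operators}
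\begin{defn}[{\cite[Section~4.1.5 and Definition~5.6]{LBG}}]\label{def:fused}
Put $R^{(\h,\h)}=R$ and $\cK^{(\h)}=\cK$. For $j,j_2\in\h\N_+$, define
\begin{align}
R^{(\h,j+\h)}(u)&=\cF^{(j+\h)}_{\langle23\rangle}\,
R^{(\h,j)}_{13}(uq^{-\h})\,R_{12}(uq^{j})\,\cE^{(j+\h)}_{\langle23\rangle},\label{fus1}\\
R^{(j+\h,j_2)}(u)&=\cF^{(j+\h)}_{\langle12\rangle}\,
R^{(\h,j_2)}_{13}(uq^{-j})\,R^{(j,j_2)}_{23}(uq^{\h})\,
\cE^{(j+\h)}_{\langle12\rangle},\label{fus2}\\
\cK^{(j+\h)}(u)&=\cF^{(j+\h)}_{\langle12\rangle}\,
\cK_1(uq^{-j})\,R^{(\h,j)}_{12}(u^2q^{-j+\h})\,\cK^{(j)}_2(uq^{\h})\,
\cE^{(j+\h)}_{\langle12\rangle}.\label{fus3}
\end{align}
The subscript in angle brackets gives the position of the factors $V\otimes V^{(j)}$ that
are fused.
\end{defn}

\begin{thm}\label{thm:main}
For every algebra $\cA$ and every solution $\cK(u)$ of~\eqref{RE}, the operators of
Definition~\ref{def:fused} satisfy the reflection equation~\eqref{REj} for all
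$j_1,j_2\in\h\N_+$.
\end{thm}

For the K-operator of Example~\ref{ex:Aq}, this is~\cite[Theorem~5.7]{LBG}.

\section{Exchange relation and proof of Theorem~\ref{thm:main}}\label{sec:proof}
We first introduce two products of fundamental operators and prove their exchange
relation. We then show that they restrict to the fused operators, and deduce the theorem.

\subsection{Products of fundamental operators}
Take finitely many copies $V_r$ of $V$, labelled by \emph{letters} $r$. Give each letter
a parameter $x_r$, which is a non-zero multiple of $u^{\pm1}$ or of $v^{\pm1}$. Write
\[
R_{rs}=R_{rs}(x_r/x_s),\qquad \hat R_{rs}=R_{rs}(x_rx_s),\qquad \cK_r=\cK_r(x_r).
\]
The operator $\cK_r$ is formed only when $x_r$ is a multiple of $u$ or of $v$.
By~\eqref{R2} we have $\hat R_{rs}=\hat R_{sr}$. An R-matrix has central entries, so it
commutes with every operator acting on other letters.

A \emph{word} is a sequence of distinct letters. For words $a,b$ with no common letter,
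$ab$ is their concatenation. Define
\begin{equation}\label{GT}
G_{a,b}=\prod_{r\in a}\prod_{s\in b}\hat R_{rs},\qquad
T_\varnothing=1,\qquad T_{ra}=\cK_r\,G_{r,a}\,T_a,
\end{equation}
where products run from left to right in the order of the words. For example,
$T_{123}=\cK_1\hat R_{12}\hat R_{13}\cK_2\hat R_{23}\cK_3$. We have
\begin{equation}\label{split}
G_{aa',b}=G_{a,b}\,G_{a',b},\qquad G_{a,b}=G_{b,a},\qquad T_{ab}=T_a\,G_{a,b}\,T_b.
\end{equation}
The first identity holds by definition. The two sides of the second read the array
$(\hat R_{rs})$ by rows and by columns. Two factors whose order differs in these readings
share neither a row nor a column, so they commute. The third is trivial for
$a=\varnothing$, and follows by induction because $G_{r,b}$ commutes with $T_a$:
\[
T_{rab}=\cK_r\,G_{r,a}\,G_{r,b}\,T_a\,G_{a,b}\,T_b
=(\cK_r\,G_{r,a}\,T_a)(G_{r,b}\,G_{a,b})\,T_b=T_{ra}\,G_{ra,b}\,T_b.
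\]

\begin{lem}[exchange relation]\label{lem:ex}
Let $w=a\,rs\,a'$ and $w'=a\,sr\,a'$, and let $b$ have no letter in common with $w$. Then
\[
R_{rs}\,G_{w,b}=G_{w',b}\,R_{rs},\qquad R_{rs}\,T_w=T_{w'}\,R_{rs}.
\]
\end{lem}

\begin{proof}
By~\eqref{split},
\[
G_{w,b}=G_{a,b}\Bigl(\prod_{t\in b}\hat R_{rt}\hat R_{st}\Bigr)G_{a',b}.
\]
The matrix $R_{rs}$ commutes with the outer factors, and
$R_{rs}\hat R_{rt}\hat R_{st}=\hat R_{st}\hat R_{rt}R_{rs}$ by~\eqref{R1}. This proves
the first relation. Again by~\eqref{split},
\[
T_w=T_a\;G_{rsa',a}\;T_{rs}\;G_{rs,a'}\;T_{a'}.
\]
Move $R_{rs}$ through this product from left to right. It commutes with $T_a$ and
$T_{a'}$. It replaces $rs$ by $sr$ in both factors $G$, by the first relation. It does
the same in $T_{rs}=\cK_r\hat R_{rs}\cK_s$, by~\eqref{RE}. The result is $T_{w'}R_{rs}$.
\end{proof}

\subsection{Restriction to symmetric tensors}
A \emph{string} of spin $j$ and centre $y$ is a word of $2j$ letters whose parameters
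are, in order,
\[
yq^{-j+\h},\quad yq^{-j+\frac32},\quad\dots,\quad yq^{j-\h}.
\]
For a word $a$ of $2j$ letters, let $S_a\subset\bigotimes_{r\in a}V_r$ be the space of
symmetric tensors. Permutations act trivially on it, so the identification $S_a=V^{(j)}$
of Lemma~\ref{lem:E} does not depend on the order of the letters. In particular, for
$j\geq1$ and \emph{any} letter $r$ of $a$, the inclusion
$S_a\subset V_r\otimes S_{a\setminus r}$ is $\cE^{(j)}$.

\begin{prop}\label{prop:res}
Let $a,b$ be strings with no common letter, of spins $j_1,j_2$ and centres $y,z$.
\begin{enumerate}
\item[\textup{(i)}] $G_{a,b}$ preserves $S_a\otimes S_b$ and acts on it as
$R^{(j_1,j_2)}(yz)$.
\item[\textup{(ii)}] If $y$ is a multiple of $u$ or of $v$, then $T_a$ preserves $S_a$
and acts on it as $\cK^{(j_1)}(y)$.
\end{enumerate}
\end{prop}

\begin{proof}
For consecutive letters $r,s$ of a string we have $x_r/x_s=q^{-1}$, so
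$R_{rs}=c(q)(P_{rs}-1)$ by~\eqref{R3}. By Lemma~\ref{lem:ex}, $T_a$ and $G_{a,b}$
therefore preserve $\ker(P_{rs}-1)$ for all consecutive $r,s$ in $a$. Since
$G_{a,b}=G_{b,a}$, it also preserves these kernels for consecutive $r,s$ in $b$. Adjacent
transpositions generate the symmetric group, so $T_a$ preserves $S_a$ and $G_{a,b}$
preserves $S_a\otimes S_b$.

For strings of one letter, the restrictions are $R(yz)$ and $\cK(y)$. It remains to check
that the restrictions obey the recursions \eqref{fus1}, \eqref{fus2} and \eqref{fus3},
which we do by induction, in this order.

Let $a=r$ be one letter and let $b=b's$ have spin $j+\h$. Then $x_s=zq^j$ and $b'$ is a
string with centre $zq^{-\h}$. Hence
\[
G_{a,b}=G_{r,b'}\hat R_{rs}\quad\text{acts on }V_r\otimes V_s\otimes S_{b'}\text{ as}\quad
R^{(\h,j)}_{13}(yzq^{-\h})\,R_{12}(yzq^{j}).
\]
Now let $a=ra'$ have spin $j+\h$. Then $x_r=yq^{-j}$ and $a'$ is a string with centre
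$yq^{\h}$. Hence
\begin{gather*}
G_{a,b}=G_{r,b}G_{a',b}\quad\text{acts on }V_r\otimes S_{a'}\otimes S_b\text{ as}\quad
R^{(\h,j_2)}_{13}(yzq^{-j})\,R^{(j,j_2)}_{23}(yzq^{\h}),\\
T_a=\cK_rG_{r,a'}T_{a'}\quad\text{acts on }V_r\otimes S_{a'}\text{ as}\quad
\cK_1(yq^{-j})\,R^{(\h,j)}_{12}(y^2q^{-j+\h})\,\cK^{(j)}_2(yq^{\h}).
\end{gather*}
In each case the operator preserves the image of $\cE^{(j+\h)}$, by the first paragraph.
By~\eqref{res}, its restriction is the right-hand side of \eqref{fus1}, \eqref{fus2} or
\eqref{fus3}, respectively.
\end{proof}

\subsection{The reflection equation}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a=a_1\cdots a_m$ and $b=b_1\cdots b_n$ be strings with no common letter, of spins
$j_1,j_2$ and centres $u,v$. Turn $ab$ into $ba$ by moving $a_m$ to the right past
$b_1,\dots,b_n$, then $a_{m-1}$, and so on. Applying Lemma~\ref{lem:ex} at each step gives
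\[
X\,T_{ab}=T_{ba}\,X,\qquad
X=(R_{a_1b_n}\cdots R_{a_1b_1})\cdots(R_{a_mb_n}\cdots R_{a_mb_1}).
\]
By~\eqref{split}, this is
\begin{equation}\label{unfused}
X\,T_a\,G_{a,b}\,T_b=T_b\,G_{a,b}\,T_a\,X.
\end{equation}
Let $b^*$ be the reversed word $b_n\cdots b_1$ with all its parameters inverted. Then
$X=G_{a,b^*}$, the word $b^*$ is a string with centre $v^{-1}$, and $S_{b^*}=S_b$. By
Proposition~\ref{prop:res}, the operators $X$, $T_a$, $G_{a,b}$, $T_b$ all preserve
$S_a\otimes S_b$, and they act on it as
\[
R^{(j_1,j_2)}(u/v),\qquad \cK_1^{(j_1)}(u),\qquad R^{(j_1,j_2)}(uv),\qquad
\cK_2^{(j_2)}(v).
\]
So the restriction of~\eqref{unfused} to $S_a\otimes S_b$ is~\eqref{REj}.
\end{proof}

\begin{Example}
For $(j_1,j_2)=(\h,1)$, take $a=1$ and $b=23$. Then~\eqref{unfused} consists of two
exchanges:
\[
R_{13}R_{12}\,T_{123}=R_{13}\,T_{213}\,R_{12}=T_{231}\,R_{13}R_{12}.
\]
\end{Example}

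\subsection{Comments}
To invert the fused K-operators, a second family is introduced
in~\cite[Proposition~5.9]{LBG}. It is defined by $\widehat\cK^{(\h)}=\cK$ and
\begin{equation}\label{hat}
\widehat\cK^{(j+\h)}(u)=\cF^{(j+\h)}_{\langle12\rangle}\,
\widehat\cK^{(j)}_2(uq^{-\h})\,R^{(\h,j)}_{12}(u^2q^{j-\h})\,\cK_1(uq^{j})\,
\cE^{(j+\h)}_{\langle12\rangle}.
\end{equation}
That paper checks that the two families agree for $j\leq2$, and obtains the general case
assuming a conjecture on the universal K-matrix~\cite[Remark~5.11 and Section~6.3]{LBG}.
The assumption can be removed.

\begin{cor}\label{cor:hat}
We have $\widehat\cK^{(j)}(u)=\cK^{(j)}(u)$ for all $j\in\h\N_+$.
\end{cor}

\begin{proof}
Let $a=a's$ be a string of spin $j+\h$ and centre $u$. By~\eqref{split} and
Proposition~\ref{prop:res}, the operator $T_a=T_{a'}G_{s,a'}\cK_s$ acts on
$V_s\otimes S_{a'}$ as
\[
\cK^{(j)}_2(uq^{-\h})\,R^{(\h,j)}_{12}(u^2q^{j-\h})\,\cK_1(uq^j),
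\]
and on its subspace $S_a$ as $\cK^{(j+\h)}(u)$. By~\eqref{res}, the family $\cK^{(j)}$
satisfies the recursion~\eqref{hat}.
\end{proof}

\begin{rem}
Proposition~\ref{prop:res} also shows that the fused operators do not depend on the
choice of the left inverses $\cF$.
\end{rem}

\section{Summary and outlook}\label{sec:summary}
The fused R-matrices and K-operators of~\cite{LBG} are the restrictions of the
products~\eqref{GT} to symmetric tensors. Both the existence of these restrictions and
their reflection equation follow from Lemma~\ref{lem:ex}. The only inputs are
\eqref{R1}--\eqref{R3} and \eqref{RE}, and no R-matrix or K-operator is ever inverted.

The assumption that $q$ is not a root of unity serves only to define the
map~\eqref{E}, to rescale the basis in Lemma~\ref{lem:E}, and to ensure $c(q)\neq0$. If
one defines $V^{(j)}=S^{2j}$ and takes the inclusions for $\cE$, then
Theorem~\ref{thm:main} and Corollary~\ref{cor:hat} hold with the same proofs for every
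$q\neq0,\pm1$. Our argument does not address the existence of a universal K-matrix for
$\cA_q$, or its conjectured relation to the fused
K-operators~\cite[Conjecture~6.1]{LBG}.

\end{document}
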